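\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Curves in $C^{(2)}$ which deform to non-jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

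\section*{Introduction}

One way to produce a curve of known cohomology class in a principally
polarized abelian variety is to start with a curve in a jacobian and
carry it along as the jacobian leaves the jacobian locus $\cJ_g$. Let
$C$ be a non-hyperelliptic curve of genus $g\geq 4$. An Abel curve in
$JC$ cannot be carried along \cite{matsusaka}, and neither can the
surface $C^{(2)}\subset JC$ (see \cite{LT}). Some curves on this
surface can. A pencil $g^1_d$ on $C$ defines the curve
$X_2(g^1_d)\subset C^{(2)}$ of pairs of points lying in a divisor of
the pencil, and Recillas \cite{recillas} showed that $X_2(g^1_4)$ is a
Prym-embedded curve. In this paper we ask which other curves in
$C^{(2)}$ deform to non-jacobians.

All our deformations are of first order. We say that a morphism
$Z\ra JC$ {\em deforms out of $\cJ_g$} if it extends to a morphism from
a flat deformation of $Z$ to the deformation of $JC$ given by some
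$\eta\in S^2H^1(\cO_C)\setminus H^1(T_C)$. A subscheme deforms out of
$\cJ_g$ if its inclusion does.

Here is what was known. Izadi \cite{I1} proved that if $d\geq 4$ and
$X_2(g^1_d)$ deforms out of $\cJ_g$, then either $d=4$, or $d=5$ and
the pencil is a particular one on a special curve of genus $4$. She
considered it likely that the curve does deform in the second case.
In \cite{I2} she obtained restrictions for the analogous curves in
$C^{(e)}$, $e\geq 3$, under genericity assumptions. Both theorems
concern curves defined by pencils.

We consider arbitrary curves in $C^{(2)}$. Let $x$ be the numerical
class of the curves $C_p=p+C$ and let $\delta$ be half the class of
the diagonal, so that $X_2(g^1_d)$ has class $dx-\delta$. Our main
result is the following.

\begin{theorem}\label{main}
Let $C$ be a very general member of an irreducible subvariety
$\cM\subset\cM_g$ of dimension at least $2g$, with $g\geq 4$. Let
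$f:Z\ra C^{(2)}\subset JC$ be a morphism from a projective scheme
which deforms out of $\cJ_g$, and let $X$ be an integral curve in
$f(Z)$.
\begin{enumerate}
\item The class of $X$ is a multiple of $4x-\delta$.
\item Suppose that $g\geq 31$, or that $g\geq 9$ and $\cM$ is the locus
of curves with a $g^1_k$ for some $k\geq 3$. Then $X=X_2(g^1_4)$ for a
base-point-free $g^1_4$ on $C$.
\end{enumerate}
In particular, if $C$ is a very general curve of genus at least $9$,
no curve in $C^{(2)}$ deforms out of $\cJ_g$.
\end{theorem}

The first part has a version for a single curve. For a divisor
$L=\sum n_pp$ on $C$, write $C_L=\sum n_pC_p$.

\begin{theorem}\label{numerical}
Let $C$ be non-hyperelliptic of genus $g\geq 4$ and let
$X\in|C_L-b\delta|$ be reduced. Suppose that $X$ deforms with
$C^{(2)}$ in all directions of a subspace of $H^1(T_C)$ of dimension
at least $2g$. If $X$ deforms out of $\cJ_g$, then $\deg L=4b$.
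\end{theorem}

For $b=1$, the case studied in \cite{I1}, we need no hypothesis at all.

\begin{theorem}\label{valence1}
Let $C$ be non-hyperelliptic of genus $g\geq 4$. A divisor
$X\in|C_L-\delta|$ deforms out of $\cJ_g$ if and only if $|L|$ is a
base-point-free $g^1_4$.
\end{theorem}

The curves $X_2(g^1_d)$ correspond to the decomposable tensors in
$H^0(C_L-\delta)=\Lambda^2H^0(L)$. So Theorem \ref{valence1} extends
the theorem of \cite{I1} from a Grassmannian to the whole linear
system, and it shows that the exceptional case in genus $4$ does not
occur.

One might now expect $X_2(g^1_4)$ to be the only integral example on a
general curve of any genus. This is false.

\begin{theorem}\label{genus5}
Let $C\subset\bP^4$ be a general canonical curve of genus $5$ and $Q$
a general quadric containing it. The secant lines of $C$ which lie in
$Q$ form a smooth irreducible curve $E_Q\subset C^{(2)}$ of genus
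$25$. It represents four times the minimal class and it deforms out of
$\cJ_5$.
\end{theorem}

A lower bound on $\dim\cM$ is also needed in Theorem \ref{main}. The
bielliptic locus has dimension $2g-2$, and for $C$ bielliptic the
elliptic curve in $C^{(2)}$ deforms in every direction invariant under
the involution. These directions form a space of dimension
$1+g(g-1)/2$, of which the jacobian ones form a subspace of dimension
$2g-2$. Two questions remain open. We do not know whether the
hypothesis on the deformations of $X$ can be dropped from Theorem
\ref{numerical}. And outside the range of Theorem \ref{main}(2) we do
not have a complete list of the curves of class $b(4x-\delta)$,
$b\geq 2$, which deform.

We use the same obstruction as \cite{I1}, but we detect it without
theta divisors. By Serre Duality it is enough to construct sections of
$N^*_{C^{(2)}/JC}\otimes\omega_X$ (Section \ref{sectobs}). In Section
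\ref{sectforms} we attach such a section to each quadric $Q$
containing the canonical curve, and we show that its value on $\eta$ is
\[
(\deg L-4b)\,(Q,\eta).
\]
The factor $\deg L-4b$ is the ratio between the primitive Abel--Jacobi
classes of $X-(-1)_*X$ and of Ceresa's cycle $C-(-1)_*C$; compare
Colombo and van Geemen \cite{CvG}. The construction was suggested by
the infinitesimal invariant of that cycle, studied by Collino and
Pirola \cite{CP}, although the proofs make no use of normal functions.
Theorems \ref{valence1}, \ref{main} and \ref{genus5} are proved in
Sections \ref{sectpencils}, \ref{sectclass} and \ref{sectgenus5}.
Three auxiliary results are collected in the Appendix.

\section{Notation and Conventions}\label{notation}

We work over $\bC$. Throughout, $C$ is a smooth non-hyperelliptic
curve of genus $g\geq 4$ with canonical bundle $K$. We put $A=JC$ and
$S=C^{(2)}$, embedded in $A$ by an Abel map. ``Very general'' means
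outside a countable union of proper closed subvarieties. Linear and
numerical equivalence are written $\sim$ and $\equiv$.

Let $\Delta\subset S$ be the diagonal. The class $\delta$ pulls back
to the diagonal of $C^2$, and
\[
\Delta\sim 2\delta,\qquad K_S\sim C_K-\delta,\qquad
x^2=x\cdot\delta=1,\qquad\delta^2=1-g.
\]
A curve in $|C_L-b\delta|$ represents $\deg L-2b$ times the minimal
class of $A$. The cohomology groups of $C_L$ and $C_L-\delta$ are the
symmetric and skew-symmetric parts of those of $L\boxtimes L$ on $C^2$
(\cite{I1}, Appendix). In particular
\begin{equation}\label{coh}
H^0(C_L-\delta)=\Lambda^2H^0(L),\quad
H^1(C_L)\cong H^1(C_L-\delta)\cong H^0(L)\otimes H^1(L).
\end{equation}
For a pencil $G$ spanned by $s_0,s_1\in H^0(L)$, the curve $X_2(G)$ is
the divisor of $s_0\wedge s_1$. It is reduced when $G$ is
base-point-free.

Put $V=H^0(K)$. For $\omega\in V$, let $\omega^S$ be the corresponding
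$1$-form on $S$. We identify
\[
H^1(\cO_A)=H^1(\cO_S)=V^*,\qquad H^1(K_S)=V,\qquad
H^1(T_A)=V^*\otimes V^*.
\]
A point $p\in C$ determines a line in $V^*$, and we also write $p$ for
a generator of that line. We regard $S^2V$ and $\Lambda^2V$ as
subspaces of $V\otimes V$, and we let $I_2\subset S^2V$ be the space of
quadrics containing the canonical curve. The subspace
$H^1(T_C)\subset S^2V^*$ is the annihilator of $I_2$. So a direction
out of $\cJ_g$ is a linear form $\eta$ on $V\otimes V$ which vanishes
on $\Lambda^2V$ but not on $I_2$.

The conormal bundles of $S$ and $C$ in $A$ are
\[
M=\ker(V\otimes\cO_S\ra\Omega^1_S),\qquad M_C=\ker(V\otimes\cO_C\ra K).
\]
Their fibers at $p+q$ and $p$ are $H^0(K-p-q)$ and $H^0(K-p)$. We put
$N=M^*$.

\section{The first order obstruction map and its transpose}
\label{sectobs}

\subsection{}
For $\eta\in H^1(T_A)$, let $\overline\eta$ be its image in
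$H^1(S,N)$. The restriction of $\overline\eta$ to a curve is the
obstruction called $\nu_2(\eta)$ in \cite{I1}. The transpose of
$\eta\mapsto\overline\eta$ is the natural map
\[
\tau:\bH:=H^1(S,M\otimes K_S)\lra V\otimes H^1(K_S)=V\otimes V.
\]
Let $X\subset S$ be an effective divisor with equation $F$. The
residue sequence
\[
0\lra M\otimes K_S\lra M\otimes K_S(X)\stackrel{\Res}{\lra}
M\otimes\omega_X\lra 0,
\]
normalized by $\Res(dF\wedge\alpha/F)=\alpha|_X$, has a coboundary
\[
\partial_X:H^0(M\otimes\omega_X)\lra\bH.
\]
Its image is the kernel of multiplication by $F$. The composition
$\tau\partial_X$ is induced by $1\otimes\Tr_X$, where
$\Tr_X:H^0(\omega_X)\ra V$ is the transpose of
$H^1(\cO_S)\ra H^1(\cO_X)$. Under the obvious identifications with
$C$, we have $\Tr_{C_q}=1$ and $\Tr_\Delta=2$. If $X$ is integral with
normalization $\tX$, we view $H^0(M\otimes K_{\tX})$ as a subspace of
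$H^0(M\otimes\omega_X)$.

\begin{lemma}\label{obs}
\begin{enumerate}
\item If $X$ deforms in the direction $\eta$, then $\eta$ vanishes on
$\tau(\im\partial_X)$.
\item If a morphism $f:Z\ra S\subset A$ from a projective scheme
deforms in the direction $\eta$ and $X\subset f(Z)$ is an integral
curve, then $\eta$ vanishes on $\tau\partial_XH^0(M\otimes K_{\tX})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $f$ deforms, and trivialize the deformation of $A$ on an
affine cover. In the $i$-th trivialization, a local equation $h$ of
$S$ pulls back to $\epsilon w_i(h)$ on the deformation of $Z$. By
flatness this defines local sections $w_i$ of $f^*N$, and their
differences represent $\pm f^*\overline\eta$. Hence
$f^*\overline\eta=0$. Taking $Z=X$ gives (1) by Serre Duality.

For (2), choose a smooth projective curve $Z'$ which maps to $Z$ and
dominates $X$. The pull-back $H^1(\tX,N)\ra H^1(Z',N)$ is injective,
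since a multiple of the trace is a left inverse. So $\overline\eta$
vanishes on $\tX$, and we apply Serre Duality there.
\end{proof}

\subsection{}\label{converse}
To prove that a curve does deform we need the full obstruction. A
divisor $X\subset S$ is a local complete intersection, and it deforms
in the direction $\eta$ exactly when the image of $\eta$ in
$H^1(N_{X/A})$ is zero. By duality, this means that $\eta$ vanishes on
$(1\otimes\Tr_X)\Phi$ for every $\Phi\in H^0(N^*_{X/A}\otimes\omega_X)$,
where $\Phi$ is first mapped to $V\otimes H^0(\omega_X)$.

\section{The sections of $M\otimes\omega_X$ attached to a quadric}
\label{sectforms}

\subsection{}\label{companions}
Let $\theta$ be a principal part of a vector field on $C$, with finite
support, and let $[\theta]\in H^1(T_C)$ be its class. Every class
arises in this way, and the support can be chosen to avoid any given
finite set. Cover $S$ by open sets $S_i$, each the image of a product
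of two small discs which are either equal or disjoint. On each disc
choose a meromorphic vector field with principal part $\theta$. These
induce a meromorphic vector field $\theta_i$ on $S_i$, with poles only
along the curves $C_p$ for $p$ in the support. The differences
$\theta_i-\theta_j$ are holomorphic. Up to sign, they represent the
deformation of $S$ induced by $[\theta]$.

Let $X$ be a reduced divisor, with equation $F$, containing none of
these curves $C_p$. It deforms with $S$ in the direction $[\theta]$ if
and only if the cocycle $(\theta_i-\theta_j)(F)|_X$ of $\cO_X(X)$ is a
coboundary. Equivalently, there is a meromorphic section $\sigma$ of
$\cO_X(X)$ such that
\[
\sigma-\theta_i(F)|_X\quad\hbox{is holomorphic on $X\cap S_i$ for all $i$.}
\]
We call such a $\sigma$ a {\em companion} of $\theta$ on $X$. On
$\Delta$, and on $C_q$ for $q$ outside the support, $\sigma=0$ is a
companion. Indeed $\theta_i$ is tangent to $\Delta$, and it is locally
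the sum of a holomorphic field and a field tangent to $C_q$.

\subsection{}\label{lifts}
We have the Koszul sequence
\begin{equation}\label{koszul}
0\lra\Lambda^2M_C\lra\Lambda^2V\otimes\cO_C\stackrel{\kappa}{\lra}
M_C\otimes K\lra 0,
\end{equation}
where $\kappa(\omega_1\wedge\omega_2)=\omega_2\otimes\omega_1-
\omega_1\otimes\omega_2$. We also have the surjective contraction
\begin{equation}\label{contraction}
\Lambda^3V\otimes T_C\lra\Lambda^2M_C,\qquad
\Omega\otimes\theta\longmapsto\iota_\theta\Omega.
\end{equation}
Fix a basis $\{\Omega_k\}$ of $\Lambda^3V$. Let $Q\in I_2\subset
H^0(M_C\otimes K)$, possibly zero. By a {\em lift} of $Q$ we mean a
meromorphic function $\beta$ on $C$ with values in $\Lambda^2V$,
together with principal parts of vector fields $\theta_k$, such that
$\kappa(\beta)=Q$ and the principal part of $\beta$ is
$\sum_k\iota_{\theta_k}\Omega_k$. The support of the lift is the union
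of the supports of the $\theta_k$.

\begin{lemma}\label{existlift}
Let $T\subset H^1(T_C)$ be a subspace of dimension at least $2g$. Every
$Q\in I_2$ has a lift with $[\theta_k]\in T$ for all $k$, whose support
avoids any given finite set.
\end{lemma}
\begin{proof}
Given the $\theta_k$, the obstruction to finding $\beta$ lies in
$H^1(\Lambda^2M_C)$. Up to signs it is the sum of the coboundary of
$Q$ in (\ref{koszul}) and the image of $\sum\Omega_k\otimes[\theta_k]$
under (\ref{contraction}). So it suffices to show that
\[
\Lambda^3V\otimes T\lra H^1(\Lambda^2M_C)
\]
is surjective. The transpose of (\ref{contraction}) embeds
$H^1(\Lambda^2M_C)^*=H^0(\Lambda^2M_C^*\otimes K)$ in
$\Lambda^3V^*\otimes H^0(2K)$, and every $u$ in the image satisfies
$u(p)\wedge p=0$ for all $p\in C$. If $u$ annihilates
$\Lambda^3V\otimes T$, then $u\in\Lambda^3V^*\otimes T^\perp$. Since
$\dim T^\perp\leq g-3$, Appendix \ref{wedge} gives $u=0$.
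\end{proof}

\subsection{}\label{defgamma}
For $\beta=\omega_1\wedge\omega_2$ and
$\Omega=\omega_1\wedge\omega_2\wedge\omega_3$, define $V$-valued forms
on $S$ by
\[
\widehat\beta=\omega_2\otimes\omega_1^S-\omega_1\otimes\omega_2^S,\qquad
\hO=\sum_{\rm cyclic}\omega_3\otimes\omega_1^S\wedge\omega_2^S,
\]
and extend $\cO_S$-linearly. Since $S$ has no $3$-forms, $\hO$ is a
section of $M\otimes K_S$. Now fix a lift of $Q$. The function
$p+q\mapsto\beta(p)+\beta(q)$ is meromorphic on $S$, and we put
\[
\gamma=\bigl(\beta(p)+\beta(q)\bigr)^{\wedge}.
\]

\begin{lemma}\label{gamma}
The form $\gamma$ is a meromorphic section of $M\otimes\Omega^1_S$, and
\[
\gamma_i:=\gamma-\sum_k\iota_{\theta_{k,i}}\hO_k
\]
is a holomorphic section of $M\otimes\Omega^1_S$ on $S_i$.
\end{lemma}
\begin{proof}
View $\beta(p)$ as a skew-symmetric bidifferential $B(p;u,w)$ and $Q$
as a symmetric one. The equation $\kappa(\beta)=Q$ reads
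$B(p;p,w)=Q(p,w)$. At a general point $p+q$, the coefficient of $dp$ in
$\gamma$ is the differential $B(p;p,w)+B(q;p,w)$ in the variable $w$.
It vanishes at $w=p$. At $w=q$ it equals $Q(p,q)-Q(q,p)=0$. The same
holds for the coefficient of $dq$, so $\gamma$ takes values in $M$.

A direct expansion gives
$\iota_{\theta_i}\hO=(\iota_{\theta(p)}\Omega+\iota_{\theta(q)}\Omega)^\wedge$.
Hence $\gamma_i=(\beta^0(p)+\beta^0(q))^\wedge$, where
$\beta^0=\beta-\sum\iota_{\theta_k}\Omega_k$ is holomorphic on the
discs.
\end{proof}

Suppose that each $\theta_k$ has a companion $\sigma_k$ on the reduced
curve $X$. Define
\[
\Phi_X=\gamma|_X-\sum_k\Res\frac{\sigma_k\hO_k}{F}.
\]
Put $\rho_{k,i}=\sigma_k-\theta_{k,i}(F)|_X$. Since
$dF\wedge\iota_v\hO=v(F)\hO$ for any vector field $v$, we have
\begin{equation}\label{local}
\Phi_X=\Res\frac{dF\wedge\gamma_i-\sum_k\rho_{k,i}\hO_k}{F}
\qquad\hbox{on }X\cap S_i.
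\end{equation}
Therefore $\Phi_X\in H^0(M\otimes\omega_X)$. With the companions $0$
we obtain
\begin{equation}\label{basic}
\Phi_{C_q}=Q+\kappa(\beta(q)),\qquad\Phi_\Delta=4Q,
\end{equation}
where $\beta(q)$ is constant, so that $\kappa(\beta(q))\in\Lambda^2V$.

\subsection{}
We now show that $\tau\partial_X\Phi_X$, taken modulo $\Lambda^2V$, is
additive and depends only on the linear equivalence class of $X$. Let
$X_1,\ldots,X_n$ be reduced curves with equations $F_l$, each equipped
with companions of all the $\theta_k$. Suppose that $\sum m_lX_l$ is
the divisor of a rational function $\varphi$. Extend the sections
$\rho^l_{k,i}$ attached to $X_l$ holomorphically to $S_i$, and put
\begin{equation}\label{defh}
h_{k,i}=\frac{\theta_{k,i}(\varphi)}{\varphi}+
\sum_lm_l\frac{\rho^l_{k,i}}{F_l}.
\end{equation}

\begin{lemma}\label{additive}
We have $\sum m_l\,\tau\partial_{X_l}\Phi_{X_l}\in\Lambda^2V$. If all
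the $h_{k,i}$ are holomorphic, then $\sum m_l\,\partial_{X_l}\Phi_{X_l}=0$
in $\bH$.
\end{lemma}
\begin{proof}
The field $v=\theta_{k,i}-\theta_{k,j}$ is holomorphic and
$v(F_l)+\rho^l_{k,i}-\rho^l_{k,j}$ vanishes on $X_l$. Hence the
functions $h_{k,i}-h_{k,j}$ are holomorphic and define a class
$\lambda_k\in H^1(\cO_S)$. Consider
\[
\Psi_i=\frac{d\varphi}{\varphi}\wedge\gamma_i-
\sum_{k,l}m_l\frac{\rho^l_{k,i}\hO_k}{F_l}
=\frac{d\varphi}{\varphi}\wedge\gamma-\sum_kh_{k,i}\hO_k.
\]
By the first expression and (\ref{local}), $\Psi_i$ is the sum of a
holomorphic section of $M\otimes K_S$ and of sections of the
$M\otimes K_S(X_l)$ with residues $m_l\Phi_{X_l}$. So the cocycle
$\Psi_i-\Psi_j$ represents $\sum m_l\partial_{X_l}\Phi_{X_l}$. By the
second expression it also represents $-\sum\lambda_k\cup\hO_k$. This
proves the second assertion.

For $\lambda\in H^1(\cO_S)=V^*$, the K\"unneth formula on $C^2$ shows
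that the class $\lambda\cup(\omega_1^S\wedge\omega_2^S)\in H^1(K_S)=V$
is $\lambda(\omega_1)\omega_2-\lambda(\omega_2)\omega_1$, up to a
universal sign. Therefore
\[
\tau(\lambda\cup\hO)=\pm\sum_{\rm cyclic}\lambda(\omega_1)
(\omega_3\otimes\omega_2-\omega_2\otimes\omega_3)\in\Lambda^2V,
\]
which proves the first assertion.
\end{proof}

\begin{proposition}\label{trace}
If $X\sim C_L-b\delta$, then
$\tau\partial_X\Phi_X-(\deg L-4b)\,Q\in\Lambda^2V$.
\end{proposition}
\begin{proof}
Represent $L$ by a divisor, not necessarily effective, which avoids
the support of the lift. Apply Lemma \ref{additive} to the relation
$2X+b\Delta-2C_L\sim 0$. By (\ref{basic}), modulo $\Lambda^2V$ each
$C_q$ contributes $Q$ and $\Delta$ contributes $8Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{numerical}]
Suppose that $X$ deforms in a direction $\eta$ out of $\cJ_g$, and
choose $Q\in I_2$ with $(Q,\eta)\neq 0$. By Lemma \ref{existlift}, $Q$
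has a lift for which all the $\theta_k$ have companions on $X$. Lemma
\ref{obs} and Proposition \ref{trace} give $(\deg L-4b)(Q,\eta)=0$.
\end{proof}

For Theorem \ref{main} we need the corresponding statement for
morphisms.

\begin{proposition}\label{maps}
Let $X\in|C_L-b\delta|$ be integral. Suppose that the normalization
map $n:\tX\ra S$ deforms with $S$ in all directions of a subspace
$T\subset H^1(T_C)$ of dimension at least $2g$. If $X$ lies in the
image of a morphism from a projective scheme to $S$ which deforms out
of $\cJ_g$, then $\deg L=4b$.
\end{proposition}
\begin{proof}
By Lemma \ref{obs}(2) and the previous proof, it is enough to choose
the companions so that $\Phi_X$ is holomorphic on $\tX$. Let
$[\theta_k]\in T$. Since $n$ deforms, there are holomorphic sections
$v_{k,i}$ of $n^*T_S$ over $n^{-1}(S_i)$ such that the sections
$\theta_{k,i}+v_{k,i}$ agree on overlaps modulo $T_{\tX}$. Put
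$\sigma_k=(\theta_{k,i}+v_{k,i})(F)$. For a local generator $\psi$ of
$K_S$, the form $\Res(v_{k,i}(F)\psi/F)=\iota_{v_{k,i}}\psi|_{\tX}$ is
holomorphic on $\tX$, hence is a section of $\omega_X$. So
$v_{k,i}(F)$ is holomorphic on $X$, which means that $\sigma_k$ is a
companion. By (\ref{local}), $\Phi_X$ is holomorphic on $\tX$.
\end{proof}

\section{The linear systems $|C_L-\delta|$}\label{sectpencils}

In this section we prove Theorem \ref{valence1}. Put $d=\deg L$. We
use the theorem of Paranjape and Ramanan \cite{PR} that $M_C$ is
semistable. Its slope is $-2$, so $\Lambda^2M_C^*$ is semistable of
slope $4$. By duality,
\begin{equation}\label{vanish}
H^1(\Lambda^2M_C\otimes K(D))=0\qquad\hbox{whenever }\deg D\geq 5.
\end{equation}

\subsection{}\label{defc}
Let $Q\in I_2$. For each $q\in C$ choose $\beta_q\in\Lambda^2V$ which
$\kappa$ maps to the value of $Q$ in the fiber at $q$. The computation
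in Lemma \ref{gamma} shows that $Q+\kappa(\beta_q)$ is a section of
$M\otimes\omega_{C_q}$. Put
\[
c_q(Q)=\partial_{C_q}(Q+\kappa(\beta_q)),\qquad
\bH_q=\partial_{C_q}\kappa(\Lambda^2H^0(K-q)).
\]
A different choice of $\beta_q$ changes $c_q(Q)$ by an element of
$\bH_q$. For a reduced divisor $D$ of degree $d$, put
\[
c_D(Q)=\sum_{q\in D}c_q(Q)-2\,\partial_\Delta(Q)\in\bH.
\]
Modulo $\Lambda^2V$, we have $\tau c_q(Q)=Q$ and $\tau c_D(Q)=(d-4)Q$.

\begin{lemma}\label{pencil}
Let $G$ be a base-point-free pencil of degree $d\geq 3$, let
$X=X_2(G)$, and let $D,D'\in G$ be reduced.
\begin{enumerate}
\item There is an element of $\im\partial_X$ which is congruent to
$c_D(Q)$ modulo $\sum_{q\in D}\bH_q$ and to $c_{D'}(Q)$ modulo
$\sum_{q\in D'}\bH_q$.
\item If $d\geq 5$, then $\bH_q\subset\im\partial_X$ for all $q\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t:C\ra\bP^1$ be the map given by $G$, with $t^{-1}(\infty)=D$,
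and let $R\sim K+2D$ be its ramification divisor. By (\ref{vanish})
and (\ref{koszul}), there is a function $\beta$ with poles bounded by
$R$ and $\kappa(\beta)=Q$. Locally it differs from a holomorphic
solution by a section of $\Lambda^2M_C(R)$. Since (\ref{contraction})
is surjective, we can complete $\beta$ to a lift in which the
$\theta_k$ have poles bounded by $R$.

Then $\theta_k(t)$ is holomorphic near $R$. A local equation of $X$ is
$t(p)-t(q)$ off the diagonal and $(t(p)-t(q))/(p-q)$ near it. So $0$
is a companion of each $\theta_k$ on $X$, and we take
$\Phi_X=\gamma|_X$. The function $\varphi=(t(p)-t(q))^2$ has divisor
$2X+\Delta-2C_D$. The functions $h_{k,i}$ of (\ref{defh}) have no
poles along the $C_p$ with $p\in R$, again because $\theta_k(t)$ is
holomorphic. They have no poles along the components of the divisor of
$\varphi$, because all the companions are zero. So they are
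holomorphic, and Lemma \ref{additive} gives
\begin{equation}\label{exact}
\partial_X(\gamma|_X)=\sum_{q\in D}\partial_{C_q}
\bigl(Q+\kappa(\beta(q))\bigr)-2\,\partial_\Delta(Q).
\end{equation}
The left hand side does not depend on $D$, so (1) follows.

For (2), apply (\ref{exact}) with $Q=0$ and any
$\beta\in H^0(\Lambda^2M_C(R))$. By (\ref{vanish}) we have
$H^1(\Lambda^2M_C(R-D))=0$, so the values
$\beta(q)\in\Lambda^2H^0(K-q)$ for $q\in D$ can be prescribed
arbitrarily.
\end{proof}

\subsection{}
Let $X\in|C_L-\delta|$ have equation $F\in\Lambda^2H^0(L)$, and assume
that $|L|$ is not a base-point-free $g^1_4$. By Lemma \ref{obs}, to see
that $X$ does not deform out of $\cJ_g$ it suffices to show that
$\tau(\im\partial_X)+\Lambda^2V$ contains every $Q\in I_2$.

If $|L|$ has a base point $q$, then $X$ contains $C_q$. So
$c_q(Q)\in\im\partial_X$ and we are done. Suppose $|L|$ base-point-free.
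If $d\leq 4$, then $|L|$ is a pencil by Clifford's Theorem, so $d=3$ by
our assumption, and Lemma \ref{pencil}(1) applies.

Suppose $d\geq 5$. Let $s_0,\ldots,s_r$ be a general basis of $H^0(L)$,
with divisors $D_0,\ldots,D_r$. Each pencil $\langle s_i,s_j\rangle$ is
base-point-free, and every point $q$ of $D_0+\cdots+D_r$ lies in a
reduced member of it. By Lemma \ref{pencil}(2), multiplication by
$s_i\wedge s_j$ kills the sum $\bH'$ of the corresponding spaces
$\bH_q$. By Lemma \ref{pencil}(1) it then kills $c_{D_i}(Q)$, and the
classes $c_{D_0}(Q),\ldots,c_{D_r}(Q)$ are all congruent modulo
$\bH'$. So the single class $c_{D_0}(Q)$ is killed by every
$s_i\wedge s_j$, hence by $F$. It therefore lies in $\im\partial_X$.
Its image under $\tau$ is $(d-4)Q$ modulo $\Lambda^2V$, and $d\neq 4$.

\subsection{}
Conversely, let $X=X_2(G)$ for a base-point-free pencil $G$ of degree
$4$, with associated map $t:C\ra\bP^1$. We give a direct argument which
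allows arbitrary ramification. Let $p_1+\cdots+p_4$ be a general fiber
and define $v_i\in V^*$ by $v_i(\omega)=(\omega/dt)(p_i)$. Then
$\sum v_i=0$. For $\alpha\in H^0(\omega_X)$ we have
\[
v_i(\Tr_X\alpha)=\sum_{j\neq i}\frac{\alpha}{dt}(p_i+p_j).
\]
The vector $z=v_1+v_2=-(v_3+v_4)$ spans the tangent line to $X$ at both
$p_1+p_2$ and $p_3+p_4$. So for $\Phi\in H^0(N^*_{X/A}\otimes\omega_X)$,
the form $\alpha=z(\Phi)$ vanishes at these two points, and
\[
z(\Tr_X\alpha)=\tfrac12(v_1+v_2-v_3-v_4)(\Tr_X\alpha)
=\frac{\alpha}{dt}(p_1+p_2)-\frac{\alpha}{dt}(p_3+p_4)=0.
\]
By \ref{converse}, $X$ deforms in the direction $z\otimes z$, and
likewise in all the directions $(v_i+v_j)^{\otimes 2}$.

If all of these were tangent to $\cJ_g$, every $Q\in I_2$ would vanish
at the $v_i$ and the $v_i+v_j$, hence on the plane spanned by the
$p_i$. But by the Enriques--Babbage Theorem (\cite{ACGH}, Chapter III),
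the base locus of $I_2$ is either $C$ or an irreducible nondegenerate
surface, so it contains no plane. This completes the proof of Theorem
\ref{valence1}.\qed

\section{The curves of class $b(4x-\delta)$}\label{sectclass}

\subsection{}\label{verygeneral}
We first prove Theorem \ref{main}(1). Choose a family of curves over a
smooth variety $B$ which dominates $\cM$ and has everywhere injective
Kodaira--Spencer map. Since $\dim B\geq 2g$, we may assume that its
members are non-hyperelliptic. The morphisms from smooth connected
projective curves to the symmetric squares of its members fit into
countably many families with smooth irreducible bases $B_j\ra B$.
Remove from $B$ the images of the $B_j$ which do not dominate it and
the critical values of the others. For $C$ in the remaining set, every
such morphism deforms with $S$ in all directions of the tangent space
$T\subset H^1(T_C)$ to $B$. By Appendix \ref{picard}, every curve on
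$S$ lies in some $|C_L-b\delta|$. Proposition \ref{maps} now gives
$X\equiv b(4x-\delta)$.

Since $X\cdot x=3b$, we have $b\geq 1$. Theorem \ref{main}(2) follows
from Propositions \ref{large} and \ref{gonal} below, which rest on the
equality $(4x-\delta)^2=9-g$.

\begin{proposition}\label{large}
Let $C$ be any non-hyperelliptic curve of genus $g\geq 31$. An integral
curve $X\in|C_L-b\delta|$ with $\deg L=4b$ is $X_2(g^1_4)$ for a
base-point-free $g^1_4$.
\end{proposition}
\begin{proof}
If $b=1$, then $|L|$ is a pencil by (\ref{coh}) and Clifford's Theorem,
and it has no base point because $X$ is integral. Suppose $b\geq 2$.
The curve $X$ is neither $\Delta$ nor a $C_p$. So its inverse image
$Y\subset C^2$ is reduced and finite of degree $3b$ over each factor.
Adjunction and the Hurwitz formula give
\[
2b^2(9-g)+6b(2g-2)=2p_a(Y)-2\geq 3b(2g-2).
\]
Thus $(g-9)b\leq 3(g-1)$, and $b\leq 4$.

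The sum of $Y$ and $b$ times the diagonal of $C^2$ is the divisor of a
symmetric or skew-symmetric tensor $P\in H^0(L)^{\otimes 2}$. Let
$U\subset H^0(L)$ be the smallest subspace with $P\in U\otimes U$. It
has no base points, since $Y$ contains no fiber. Let $C'$ be the
normalization of the image of $C$ under the map given by $U$. The
divisor of $P$ is pulled back from $C'\times C'$, so it contains every
component of $C\times_{C'}C$ with multiplicity $b$. Since $Y$ is
reduced, $C=C'$.

For general $p$, the section $P(p,\cdot)\in U$ vanishes to order
exactly $b$ at $p$. The vanishing orders of $U$ at a general point are
$0,\ldots,\dim U-1$, so $\dim U\geq b+1$. Hence $C$ is birational to a
nondegenerate curve of degree $4b$ in $\bP^b$. For $b=2,3,4$,
Castelnuovo's bound (\cite{ACGH}, Chapter III) gives $g\leq 21,25,30$
respectively. This is a contradiction.
\end{proof}

\subsection{}
To reach $g=9$ we specialize to tetragonal curves. Curves of low
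gonality were used in this way by Kouvidakis \cite{kouvidakis} to bound
the effective cone of $C^{(2)}$. Let $\cG^1_k$ be the moduli stack of
smooth curves of genus $g$ with a $g^1_k$, base points being allowed.
For $2\leq k\leq g+1$ it is smooth and irreducible of dimension
$2g+2k-5$ \cite{AC}.

\begin{lemma}\label{tetragonal}
Let $g\geq 9$, let $(C,G)\in\cG^1_4$ be very general and put
$\Gamma=X_2(G)$. For $b\geq 1$, the only effective divisor of class
$b(4x-\delta)$ is $b\Gamma$.
\end{lemma}
\begin{proof}
The pencil is simply branched with monodromy the full symmetric group,
so $\Gamma$ is smooth and irreducible. Write the given divisor as
$j\Gamma+X'$, where $X'$ does not contain $\Gamma$, and suppose
$X'\neq 0$. Then $X'\equiv b'\Gamma$ with $b'=b-j$, and $b'>0$ because
$x$ is ample. From $0\leq X'\cdot\Gamma=b'(9-g)$ we see that $g=9$ and
that $X'$ is disjoint from $\Gamma$.

The involution $D\mapsto G-D$ makes $\Gamma$ an \'etale double cover of
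a curve $\Gamma_0$ of genus $10$ with a trigonal pencil $h$
\cite{recillas}. We take norms to $\Gamma_0$. For every $p$ we have
$\Nm(C_p|_\Gamma)\sim h$. The divisor $\Delta|_\Gamma$ consists of the
$24$ points $2p$ with $p$ a ramification point of $G$. Their images are
the unramified points in the $24$ non-reduced divisors of $h$, so
\[
\Nm(\Delta|_\Gamma)\sim 24h-2(K_{\Gamma_0}+2h)=20h-2K_{\Gamma_0}.
\]
Since $X'\sim C_{L'}-b'\delta$ with $\deg L'=4b'$, we obtain
\[
0\sim\Nm(2X'|_\Gamma)\sim 2b'(K_{\Gamma_0}-6h).
\]
By \cite{recillas}, every simply branched trigonal curve of genus $10$
occurs as $\Gamma_0$ for some $(C,G)$. So for $(C,G)$ very general this
contradicts Appendix \ref{torsion}.
\end{proof}

\begin{proposition}\label{gonal}
Let $g\geq 9$ and let $C$ be very general among the curves with a
$g^1_k$, where $k\geq 3$. If $X\subset S$ is an integral curve of class
$b(4x-\delta)$, then $k=4$ and $X=X_2(g^1_4)$.
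\end{proposition}
\begin{proof}
If $k=3$, then $X_2(g^1_3)\cong C$ is integral and different from $X$,
whereas $X\cdot X_2(g^1_3)=b(6-g)<0$. This is impossible. The case
$k=4$ is Lemma \ref{tetragonal}.

Let $k\geq 5$. We may assume $k\leq(g+3)/2$, since for larger $k$ the
locus is still $\cM_g$. Choose a trigonal curve $(C_0,G_0)$, points
$p_1,p_2\in C_0$ such that $p_1-p_2$ is not torsion, and an effective
divisor $D_0$ of degree $k-5$. Let $(B,o)$ be a connected \'etale
neighborhood of $(C_0,G_0+p_1+p_2+D_0)$ in $\cG^1_k$, and let
$\cS\ra B$ be the relative symmetric square. The variety $\cS$ is
smooth.

Suppose that $X$ exists. The relative Hilbert scheme has countably many
components, so a curve of the same class exists on the geometric
generic fiber of $\cS$. Take the sum of its Galois conjugates and the
closure of this sum in $\cS$. We obtain a line bundle $\cN$ on $\cS$ of
class $b'(4x-\delta)$ on the fibers, for some $b'>0$. By
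semicontinuity it has a nonzero section on every fiber.

Now consider the triples $(C,G,D)$ with $(C,G)\in\cG^1_4$ and $D$
effective of degree $k-4$. They form a smooth irreducible stack, which
maps to $\cG^1_k$ by $(C,G,D)\mapsto(C,G+D)$. At a point of $B$ coming
from a very general triple, Lemma \ref{tetragonal} shows that $\cN$
restricts to $\cO(b'C_G-b'\delta)$. This is a closed condition, so it
holds for every triple. The point $o$ comes both from
$(C_0,G_0+p_1,p_2+D_0)$ and from $(C_0,G_0+p_2,p_1+D_0)$. Hence
$b'p_1\sim b'p_2$, contrary to the choice of the points.
\end{proof}

\section{The curves $E_Q$ in genus $5$}\label{sectgenus5}

\subsection{}
We prove Theorem \ref{genus5}. A general curve $C$ of genus $5$ is the
complete intersection of a net of quadrics, lies on no quadric of rank
$3$ and is not bielliptic. Identify $\Omega^1_S$ with the bundle whose
fiber at $D$ is $H^0(K|_D)$. The image of $Q\in I_2$ in
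$S^2\Omega^1_S$ is the restriction of $Q$ to the secant lines. Locally
it equals $F_Q\,\varepsilon$, where $\varepsilon$ is an equation of $D$
on the line $\langle D\rangle$. The map $Q\mapsto F_Q$ is an
isomorphism $I_2\cong H^0(C_K-2\delta)$ (\cite{I1}, Appendix), and
$E_Q$ is the divisor of $F_Q$.

No line lies in all the quadrics, so $|E_Q|$ is base-point-free. We
have $E_Q^2=16$ and $E_Q\cdot K_S=32$. Hence for general $Q$, which has
rank $5$, the curve $X=E_Q$ is smooth and irreducible of genus $25$. It
represents $8-4=4$ times the minimal class. Two of these curves meet in
the sixteen lines of a quartic del Pezzo surface, a configuration
familiar from Donagi's work on the Prym map \cite{donagi}. The example
was suggested by this and by Beauville's special subvarieties of Prym
varieties \cite{beauville}.

\subsection{}
Each $G\in W^1_4(C)$ defines a quadric of rank $4$ in the net, whose
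vertex is the annihilator $z\in V^*$ of $H^0(G)\cdot H^0(K-G)$. These
quadrics span the net and $C$ is not a cone, so their vertices trace a
complete curve in $\bP^4$. We can therefore choose $G$ with $Q(z)=0$.
Since $C$ is a smooth complete intersection, $z\notin C$. So
$\eta=z\otimes z$ is a direction out of $\cJ_5$. We show that $X$
deforms in this direction.

Let $F_1,F_2$ be the equations of $X'=X_2(G)$ and $X''=X_2(K-G)$. These
curves have no common component, because $G\not\sim K-G$ and $C$ is
neither hyperelliptic nor bielliptic. Let $\Sigma$ be the finite scheme
$X'\cap X''$.

\begin{lemma}\label{sigma}
The image of $z$ in $H^0(N)$ vanishes on $\Sigma$, and so does $F_Q$.
\end{lemma}
\begin{proof}
Work near a point $D\in\Sigma$, and choose $s\in H^0(G)$ and
$s'\in H^0(K-G)$ which do not vanish at the points of $D$. On the
universal divisor over $\Sigma$, every section of $G$ is an
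$\cO_\Sigma$-multiple of $s$, and every section of $K-G$ is an
$\cO_\Sigma$-multiple of $s'$. So $z^\perp\subset V$ generates the line
subbundle of $\Omega^1_S|_\Sigma$ spanned by $ss'$. Since $V$ generates
$\Omega^1_S$, it follows that $M|_\Sigma\subset z^\perp\otimes\cO_\Sigma$.
This is the first assertion.

Thus $z$ defines a linear form on $\Omega^1_S|_\Sigma$, and
$Q'(z)=F_{Q'}\,\varepsilon(z)$ on $\Sigma$ for every $Q'\in I_2$. Some
$Q'(z)$ is nonzero, so $\varepsilon(z)$ is a unit. Taking $Q'=Q$ gives
the second assertion.
\end{proof}

\begin{lemma}\label{split}
The class $\overline\eta$ restricts to zero in $H^1(X,N)$.
\end{lemma}
\begin{proof}
By Lemma \ref{sigma} we can write, on the sets of an open cover,
\[
F_Q=a_iF_1+b_iF_2,\qquad z=n_iF_1+n'_iF_2.
\]
Here $a_i,b_i,n_i,n'_i$ are local sections of $\cO(X'')$, $\cO(X')$,
$N(-X')$ and $N(-X'')$ respectively. Since $F_1,F_2$ is a regular
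sequence, there are functions $u_{ij}$ and sections $m_{ij}$ of
$N(-X)$ with
\[
\begin{array}{ll}
a_i-a_j=u_{ij}F_2,&\quad b_i-b_j=-u_{ij}F_1,\\
n_i-n_j=m_{ij}F_2,&\quad n'_i-n'_j=-m_{ij}F_1.
\end{array}
\]
The local sections $w_i=a_in'_i-b_in_i$ of $N$ then satisfy
\[
w_i-w_j=u_{ij}z-m_{ij}F_Q.
\]
So $z\otimes u$ maps to zero in $H^1(X,N)$, where $u\in H^1(\cO_S)$ is
the class of $(u_{ij})$.

It remains to show that $u$ is a nonzero multiple of $z$. If $u=0$, we
can take $a_i$ and $b_i$ to be global. By (\ref{coh}), $F_Q$ is then a
multiple of $F_1F_2$, which is false since $X$ is irreducible. Next,
$uF_1=0$ in $H^1(\cO(X'))\cong H^0(G)\otimes H^1(G)$. Writing
$F_1=s_0\wedge s_1$, this says $s_0\otimes us_1=s_1\otimes us_0$. So
$us_0=us_1=0$ in $H^1(G)$, and $u$ annihilates $H^0(G)\cdot H^0(K-G)$.
\end{proof}

\subsection{}
We conclude with \ref{converse} and the exact sequence
\[
0\lra M\otimes\omega_X\lra N^*_{X/A}\otimes\omega_X\lra K_S|_X\lra 0.
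\]
Restrict $\cO(C_K)$ to $\Delta$. Since $S^2V\ra H^0(2K)$ is surjective
and $H^1(2K)=0$, we find $H^1(\cO(X))=H^1(C_K)\cong V\otimes H^1(K)$.
Multiplication by $F_Q$ from $H^1(\cO_S)$ to $H^1(\cO(X))$ is then the
map $u\mapsto Q(u,\cdot)$, which is bijective. By duality
$H^1(K_S-X)\ra H^1(K_S)$ is injective, so $\Lambda^2V=H^0(K_S)$
surjects onto $H^0(K_S|_X)$.

For $\beta\in\Lambda^2V$, the form $\widehat\beta|_X$ is a section of
$N^*_{X/A}\otimes\omega_X$ which maps to $\pm\beta|_X$. Hence
$H^0(N^*_{X/A}\otimes\omega_X)$ is spanned by these sections and by
$H^0(M\otimes\omega_X)$. The tensor
$(1\otimes\Tr_X)(\widehat\beta|_X)=4\kappa(\beta)$ is skew-symmetric,
so $\eta$ vanishes on it. By Lemma \ref{split}, $\eta$ also vanishes on
the image of $H^0(M\otimes\omega_X)$. Therefore $X$ deforms in the
direction $\eta$.\qed

\section{Appendix}

\subsection{Multivectors divisible by the points of the canonical
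curve}\label{wedge}
{\em Let $j\leq 3$, let $U\subset H^0(2K)$ have dimension at most
$g-3$, and let $u\in\Lambda^jV^*\otimes U$. If $u(p)\wedge p=0$ for all
$p\in C$, then $u=0$.}

The values $u(p)$ span a subspace $W\subset\Lambda^jV^*$ of dimension
at most $g-3$. For general $p_1,\ldots,p_{g-3}$, the $u(p_i)$ span $W$.
Hence $w\wedge p_1\wedge\cdots\wedge p_{g-3}=0$ for all $w\in W$. The
products $p_1\wedge\cdots\wedge p_{g-3}$ of general points span
$\Lambda^{g-3}V^*$, and $j+g-3\leq g$. So $W=0$.

\subsection{The Picard group of $C^{(2)}$}\label{picard}
{\em For $C$ as in Theorem \ref{main}, every divisor on $S$ is linearly
equivalent to some $C_L-b\delta$.}

We have $NS(S)=NS(A)\oplus\bZ x$, the theta divisor restricts to
$(g+1)x-\delta$, and $Pic^0S$ consists of the $C_L$ with $\deg L=0$. So
the claim is that $NS(A)$ has rank $1$. This is known (see
\cite{pirola} and \cite{CGT}), and it also follows from \ref{wedge}.
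Indeed, by the argument of \ref{verygeneral}, a Rosati-symmetric
endomorphism of $A$ deforms with $C$ in all directions of $T$. Its
action $e$ on $V$ then satisfies
$e(\omega)\omega'-\omega e(\omega')\in T^\perp$ for all
$\omega,\omega'\in V$. This defines $u\in\Lambda^2V^*\otimes T^\perp$
with $u(p)={}^te(p)\wedge p$. By \ref{wedge}, $u=0$. So every point of
the canonical curve is an eigenvector of ${}^te$, and $e$ is a scalar.

\subsection{Trigonal curves of genus $10$}\label{torsion}
{\em On a very general trigonal curve $(\Gamma_0,h)$ of genus $10$, the
class $K_{\Gamma_0}-6h$ is not torsion.}

It suffices to find one example. Let $h,h'$ be the rulings of
$\bP^1\times\bP^1$. A smooth curve in $|6h+3h'|$ has genus $10$, and on
it $K_{\Gamma_0}-6h$ is the restriction of $h'-2h$. Take a general
pencil of such curves. All its members are integral. Blow up its base
points. If the restriction of $h'-2h$ to every smooth member were
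torsion, a positive multiple of $h'-2h$ would be trivial on the generic
fiber. It would then be linearly equivalent to a multiple of a fiber.
This is impossible, since it is nontrivial and has degree $0$ on the
exceptional curves.

\end{document}
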